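\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}

\begin{document}

\title[Finite representations of Popa algebras]
{Finite Representations of Popa Algebras without Intertwining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N.\ P.\ Brown associated to each residually finite dimensional
C$^*$-algebra $E$ a Popa algebra whose tracial representations generate
all the algebras $R\vt\pi_\tau(E)''$, and deduced that one Popa algebra
generates every McDuff factor. We give a short proof of his theorem by
writing the algebra down inside $E\otimes R$. The same idea shows that
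one Popa algebra generates every II$_1$-factor with separable predual.
\end{abstract}

\maketitle

\section{Introduction}

The hyperfinite II$_1$-factor $R$ can be recognized locally. Popa showed
that it is enough to approximate each finite set by a finite dimensional
algebra in a single corner, however small, provided that errors are
measured against the size of that corner. In \cite{popa} he studied the
corresponding norm condition for C$^*$-algebras.

\begin{defn}
A \emph{Popa algebra} is a unital, separable, simple C$^*$-algebra $A$
with the following property. Given a finite set $\mathfrak F\subset A$
and $\varepsilon>0$, there is a nonzero finite dimensional
C$^*$-subalgebra $B\subset A$ whose unit $e$ satisfies
$\|ex-xe\|\le\varepsilon$ and $d(exe,B)\le\varepsilon$ for all
$x\in\mathfrak F$.
\end{defn}

Popa asked whether $R$ is the only II$_1$-factor that such an algebra can
generate. Brown's memoir \cite{brown} shows that this is very far from
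true. The memoir has two themes, amenable traces (whose basic
characterization it credits to Connes and Kirchberg) and representations
of Popa algebras. Our subject is the main theorem on the second theme,
the one announced in its abstract.

\subsection{Brown's theorem}

Let $\mathfrak C$ be any class of C$^*$-algebras that is stable under
tensoring with matrix algebras and under inductive limits with injective
connecting maps. Here is the full statement.

\begin{thm}[{\cite[Theorem 5.3.1]{brown}}]\label{thm:main}
For each unital, separable, residually finite dimensional
$E\in\mathfrak C$ there is a Popa algebra $A\in\mathfrak C$ with the
following property. For every $\varepsilon>0$ there is a unital
$*$-monomorphism $\rho:E\to A$ such that each tracial state $\tau$ on $E$
has a companion tracial state $\gamma$ on $A$ satisfying
\begin{enumerate}
\item $|\gamma(\rho(x))-\tau(x)|<\varepsilon\|x\|$ for all nonzero
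$x\in E$;
\item $\pi_\gamma(A)''\cong R\vt\pi_\tau(E)''$.
\end{enumerate}
\end{thm}

\begin{cor}[{\cite[Theorem 5.3.3]{brown}}]\label{cor:mcduff}
There is one Popa algebra $A$ such that every McDuff factor with
separable predual is isomorphic to $\pi_\gamma(A)''$ for some tracial
state $\gamma$.
\end{cor}

In \cite{brown}, $A$ is an abstract inductive limit of the kind
introduced by Goodearl \cite{goodearl} and Dadarlat \cite{dadarlat}. Most
of the work goes into recovering its von Neumann algebra. The trace
$\gamma$ is obtained as a cluster point of almost compatible traces, a
sequence of corners of $\pi_\gamma(A)''$ is analyzed, and the corners are
assembled by a 2-norm version of Elliott's intertwining argument, proved
for the purpose in \cite[Section 5.2]{brown}. Brown and Dykema \cite{BD}
also use intertwining in their construction for free group factors. A
later variant of Brown's \cite{brown2} does without it, but identifies
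only certain subalgebras of corners, which suffices there to rule out
hyperfiniteness.

We keep connecting maps of the same kind and realize the whole system, by
one formula, inside $E\otimes R$. Then $\gamma$ is the restriction of
$\tau\otimes\tr$, and statement (2) just says that $A$ is weakly dense.
Both (1) and (2) come from one estimate. No limit of traces, analysis of
corners or intertwining is needed, and no result of \cite{brown} is used.

\subsection{Arbitrary II$_1$-factors}

Working inside the target factor has a further benefit: the McDuff
hypothesis can be dropped from Corollary \ref{cor:mcduff}.

\begin{thm}\label{thm:all}
There is one Popa algebra $A$ such that every II$_1$-factor with
separable predual is isomorphic to $\pi_\gamma(A)''$ for some tracial
state $\gamma$.
\end{thm}

Weakly dense Popa algebras in $L(\mathbb F_s)$, $1<s<\infty$, were found
in \cite{BD}. Question (3) of \cite[Section 6.7]{brown} leaves open the
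cases of $L(\mathbb F_\infty)$ and of property T factors. Theorem
\ref{thm:all} settles both. (The first would also follow from \cite{BD}
and the recently announced isomorphism of the free group factors
\cite{openai}.) We have not found Theorem \ref{thm:all} in the
literature. Its proof is independent of that of Theorem \ref{thm:main}.

\subsection{Earlier ideas}

Several ingredients are borrowed. Connecting maps that fix the matrix
part, the finite version of formula \eqref{eq:rho}, and the projections
$p_i$ all appear in \cite{brown2}, and similar projections appear in
\cite{brown}. Lemma \ref{lem:popa} isolates the conditions arranged in
\cite[Theorem 4.1(2)]{BD}. Lemma \ref{lem:compress} is the familiar
compression argument for residual finite dimensionality
(cf.\ \cite{choi,GM}). Using small corners of a factor to control norms,
and a large corner to obtain density, is the idea behind
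\cite[Proposition 5.1.1]{brown}. What we add is the concrete realization
in Section \ref{sec:main} and the construction in Section \ref{sec:all}.

\section{Notation and two useful facts}\label{sec:notation}

We write $\T(A)$ for the tracial states of $A$, $\pi_\tau$ for the GNS
representation of $\tau$, and $\tr$ for the tracial state of a finite
factor or a UHF algebra. The symbols $\otimes$ and $\vt$ denote the
minimal and the von Neumann tensor products.

Let $M$ be a von Neumann algebra with a faithful normal tracial state
$t$, and put $\|x\|_2=t(x^*x)^{1/2}$. We use two standard facts. Bounded
sequences in $M$ that converge in $2$-norm converge strongly. If
$\pi:A\to M$ is a unital $*$-homomorphism with weakly dense range, then
$\pi_{t\circ\pi}(A)''\cong M$, by uniqueness of the GNS representation.

Both constructions start from a sequence of positive integers
$k_1,k_2,\ldots$. Put
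\[
D_0=\mathbb C,\qquad D_j=D_{j-1}\otimes M_{k_j}\otimes M_{2^j},\qquad
q_j=1\otimes1\otimes e_{11}\in D_j,
\]
and let $\mathcal U$ be the UHF algebra $\overline{\bigcup D_j}$. We
regard each tensor factor as a unital subalgebra of $\mathcal U$. The
projections $q_j$ commute with one another, and $\tr(q_j)=2^{-j}$.
Whenever $\mathcal U$ is a unital subalgebra of a II$_1$-factor, we can
form in that factor the projections
\begin{equation}\label{eq:p}
p_i=\bigwedge_{j\ge i}(1-q_j),\qquad\text{which satisfy}\qquad
\tr(1-p_i)\le\sum_{j\ge i}2^{-j}=2^{1-i}.
\end{equation}
They are nonzero, since $\tr(p_i)=\prod_{j\ge i}(1-2^{-j})>0$.

\begin{lem}\label{lem:popa}
Let $A$ be a separable C$^*$-algebra containing $\mathcal U$ unitally.
Suppose that every $a$ in some dense subset of $A$ satisfies
\begin{enumerate}
\item[(a)] $q_ja=aq_j\in D_j$ for all large $j$;
\item[(b)] $\limsup_j\|q_ja\|=\|a\|$.
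\end{enumerate}
Then $A$ is a Popa algebra.
\end{lem}

\begin{proof}
Given $\mathfrak F$ and $\varepsilon$, approximate the elements of
$\mathfrak F$ within $\varepsilon/2$ by elements of the dense set. By
(a), $e=q_j$ and $B=q_jD_jq_j$ do the job for large $j$.

Let $\theta$ be the quotient map by a proper closed ideal. It is unital,
hence isometric on each matrix algebra $D_j$. For $a$ in the dense set
and $j$ large we get $\|\theta(a)\|\ge\|\theta(q_ja)\|=\|q_ja\|$. By (b),
$\theta$ is isometric. So $A$ is simple.
\end{proof}

By a \emph{polynomial over} a matrix algebra $D$ we mean a finite sum of
words in elements of $D$, noncommuting variables $X_1,X_2,\ldots$ and
their adjoints. It can be evaluated in any C$^*$-algebra containing $D$
unitally.

\begin{lem}\label{lem:compress}
Let $P$ be a polynomial over $D$ and let $z=(z_1,\ldots,z_n)$ be a tuple
in $D\otimes B(H)$. For a nonzero finite rank projection $e\in B(H)$, let
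$z^e$ be the tuple of compressions
$(1\otimes e)z_i(1\otimes e)\in D\otimes B(eH)$. Then
$\|P(z)\|\le\sup_e\|P(z^e)\|$.
\end{lem}

\begin{proof}
As $e$ increases to $1$, the compressions of the $z_i$, of their adjoints
and of the coefficients form bounded, strongly convergent nets. Hence
$P(z^e)\to P(z)$ strongly, and the norm is strongly lower semicontinuous.
\end{proof}

\section{Finite representations of Popa algebras}\label{sec:main}

Before the proof, here is the picture. Think of $q_1,q_2,\ldots$ as
independent events whose probabilities are summable. Given $x\in E$, we
wait from time $i$ for the first of these events. If it occurs at time
$j$, we replace $x$ by its image in the $j$th finite dimensional
representation of $E$. If none ever occurs, we keep $x$. The replacements
make the resulting algebra a Popa algebra. For large $i$ they are so
unlikely that the trace hardly sees them.

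\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The algebra.} Choose a countable separating family of unital finite
dimensional representations of $E$. List it as $\sigma_j:E\to M_{k_j}$,
$j\ge1$, with every member occurring infinitely often. Build $\mathcal U$
from these $k_j$, view $\sigma_j(x)$ as an element of the tensor factor
$M_{k_j}\subset\mathcal U$, and realize $R$ as $\pi_{\tr}(\mathcal U)''$.
For $j\ge i$ put
\[
f_{ij}=(1-q_i)\cdots(1-q_{j-1})\,q_j,\qquad\text{so that } f_{ii}=q_i.
\]
For fixed $i$ the projections $p_i,f_{ii},f_{i,i+1},\ldots$ are nonzero,
are mutually orthogonal and add up to $1$. They commute with all the
$\sigma_j(E)$. Hence
\begin{equation}\label{eq:rho}
\rho_i(x)=x\otimes p_i+1\otimes\sum_{j\ge i}f_{ij}\sigma_j(x)
\end{equation}
defines a unital $*$-monomorphism $\rho_i:E\to E\otimes R$. The series is
a bounded block diagonal sum, and converges strongly in $R$. From now on
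we identify $R$ with $1\otimes R$.

Formula \eqref{eq:rho} involves only tensor factors of index at least
$i$, so $\rho_i(E)$ commutes with $D_{i-1}$. As $D_{i-1}$ is a matrix
algebra, $d\otimes x\mapsto d\rho_i(x)$ is an isomorphism of
$D_{i-1}\otimes E$ onto
\[
A_i=C^*(D_{i-1},\rho_i(E)).
\]
Separating the term $j=i$ in \eqref{eq:rho} gives
\begin{equation}\label{eq:rec}
\rho_i(x)=q_i\sigma_i(x)+(1-q_i)\rho_{i+1}(x).
\end{equation}
Thus $A_i\subset A_{i+1}$. Let $A=\overline{\bigcup A_i}$. It is
separable, contains $\mathcal U$ unitally and belongs to $\mathfrak C$.

\smallskip
\emph{It is a Popa algebra.} We apply Lemma \ref{lem:popa} to the dense
set $\bigcup A_i$. By \eqref{eq:rec}, $q_j$ commutes with $A_j$, and
$q_jd\rho_j(x)=dq_j\sigma_j(x)\in D_j$ for $d\in D_{j-1}$. This gives
(a). For (b), take $a=\sum_sd_s\rho_i(x_s)\in A_i$, with
$d_s\in D_{i-1}$, and $j\ge i$. Since $f_{ij}\le q_j$,
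\[
\|q_ja\|\ge\|f_{ij}a\|
=\Big\|f_{ij}\sum_sd_s\sigma_j(x_s)\Big\|
=\Big\|\sum_sd_s\otimes\sigma_j(x_s)\Big\|.
\]
The last equality holds because $f_{ij}$ is a nonzero projection in
tensor factors disjoint from $D_{i-1}$ and $M_{k_j}$. For each $J$ the
representation $\bigoplus_{j\ge J}\id\otimes\sigma_j$ of
$D_{i-1}\otimes E$ is faithful, hence isometric. So the right side has
limit superior $\|a\|$, which gives (b).

\smallskip
\emph{The traces.} Let $\tau\in\T(E)$ and $M=\pi_\tau(E)''\vt R$. Give
$M$ the faithful normal trace $t$ induced by $\tau\otimes\tr$. Put
\[
\pi=\pi_\tau\otimes\id:E\otimes R\to M,\qquad
\gamma=t\circ\pi|_A=(\tau\otimes\tr)|_A.
\]
By \eqref{eq:rho}, the difference $\pi(\rho_i(x))-\pi_\tau(x)\otimes1$
lies in $(1-p_i)M(1-p_i)$, and its norm is at most $2\|x\|$. Therefore
\eqref{eq:p} gives
\[
|\gamma(\rho_i(x))-\tau(x)|\le2^{2-i}\|x\|,\qquad
\|\pi(\rho_i(x))-\pi_\tau(x)\otimes1\|_2^2\le2^{3-i}\|x\|^2.
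\]
The first inequality is (1), with $\rho=\rho_i$ for any $i$ such that
$2^{2-i}<\varepsilon$. The second shows that $\pi(A)''$ contains
$\pi_\tau(E)\otimes1$. It also contains $1\otimes\mathcal U$, so it is
all of $M$. This is (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mcduff}]
Let $E$ be the universal unital C$^*$-algebra generated by a sequence of
contractions. Lemma \ref{lem:compress}, with $D=\mathbb C$, shows that
the finite dimensional representations of $E$ determine the norm of every
polynomial in the generators. So $E$ is residually finite dimensional.
Every II$_1$-factor $N$ with separable predual is generated by a sequence
of contractions, and hence is isomorphic to $\pi_\tau(E)''$ for some
$\tau\in\T(E)$. The algebra $A$ of Theorem \ref{thm:main} therefore
produces $R\vt N$ for every such $N$.
\end{proof}

\section{A Popa algebra for all II$_1$-factors}\label{sec:all}

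A general factor has no tensor splitting to exploit, but it still
contains $\mathcal U$ and the projections $p_i$. We shall adjoin
contractions $z_1,z_2,\ldots$ to $\mathcal U$. Under the large projection
$p_i$, the element $z_i$ is arbitrary, which gives weak density. Under
each $q_j$ with $j\ge i$, it is a matrix fixed in advance. We choose
these matrices to make norms of polynomials as large as possible, so that
nothing placed under the $p_i$ can increase them.

\begin{proof}[Proof of Theorem \ref{thm:all}]
\emph{The matrices.} We choose recursively the integers $k_j$ and tuples
of contractions $u_j=(u_{1j},\ldots,u_{jj})$ in $D_{j-1}\otimes M_{k_j}$.
Suppose this has been done for all indices below $j$.

Fix once and for all an enumeration of
$\mathbb K=\mathbb Q+\sqrt{-1}\,\mathbb Q$. Let $\mathcal P_j$ be the
finite set of polynomials over $D_{j-1}$ that are sums of at most $j$
terms $\lambda w$. Here $\lambda$ is one of the first $j$ elements of
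$\mathbb K$, and $w$ is a word of length at most $j$ in
$X_1,\ldots,X_j$, their adjoints and the standard matrix units of
$D_0,\ldots,D_{j-1}$.

Consider tuples $z=(z_1,\ldots,z_j)$ of contractions in C$^*$-algebras
containing $D_{j-1}$ unitally. Call such a tuple \emph{$j$-admissible} if
\begin{equation}\label{eq:adm}
q_lz_i=z_iq_l=q_lu_{il}\qquad\text{whenever } i\le l<j.
\end{equation}
Each $u_j$ will be chosen $j$-admissible. For $j=1$ the condition is
empty. For $j>1$ the tuple $(u_{j-1},0)$ is $j$-admissible, because
$u_{j-1}$ is $(j-1)$-admissible and commutes with $q_{j-1}$. So we may
define
\[
m_j(P)=\sup\{\|P(z)\|: z\text{ is $j$-admissible}\}<\infty
\qquad(P\in\mathcal P_j).
\]
Any C$^*$-algebra containing $D_{j-1}$ unitally embeds in some
$D_{j-1}\otimes B(H)$, with $D_{j-1}$ going to $D_{j-1}\otimes1$.
Compression by $1\otimes e$ preserves \eqref{eq:adm}, since $q_l$ and
$u_{il}$ lie in $D_{j-1}$. By Lemma \ref{lem:compress}, each $m_j(P)$ is
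therefore approached by admissible tuples in algebras
$D_{j-1}\otimes M_k$. Take one such tuple for each $P$ and form their
direct sum. This yields $k_j$ and a $j$-admissible tuple $u_j$ in
$D_{j-1}\otimes M_{k_j}$ with
\begin{equation}\label{eq:max}
\|P(u_j)\|\ge m_j(P)-1/j\qquad(P\in\mathcal P_j).
\end{equation}
This completes the recursion. The sets $\mathcal P_j$ increase, and their
union $\mathcal P$ is a $*$-algebra over $\mathbb K$.

\smallskip
\emph{A dense subalgebra.} Let $M$ be a II$_1$-factor with separable
predual. It contains unital matrix subalgebras of every size, and their
relative commutants are again II$_1$-factors. So we may assume that $M$
contains $\mathcal U$ unitally. Choose contractions $y_1,y_2,\ldots$ such
that every tail of this sequence is $2$-norm dense in the unit ball of
$M$. Let $v_i\in M$ be a weak cluster point of $(u_{ij})_{j\ge i}$. By
\eqref{eq:adm}, $q_lv_i=v_iq_l=q_lu_{il}$ for all $l\ge i$. In particular
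$v_i$ commutes with $p_i$, so
\[
z_i=(1-p_i)v_i+p_iy_ip_i
\]
is a contraction. Since $q_lp_i=0$ for $l\ge i$, we have
\begin{equation}\label{eq:z}
q_lz_i=z_iq_l=q_lu_{il}\qquad\text{for all } l\ge i.
\end{equation}
Let $A_M=C^*(\mathcal U,z_1,z_2,\ldots)$. By \eqref{eq:p},
$\|z_i-y_i\|_2\le3\|1-p_i\|_2\to0$. Hence $A_M$ is weakly dense in $M$.

\smallskip
\emph{It is a Popa algebra.} The elements $P(z)$, $P\in\mathcal P$, are
norm dense in $A_M$. Fix $P$, and let $j$ be so large that
$P\in\mathcal P_j$. The projection $q_j$ commutes with
$D_{j-1}\otimes M_{k_j}$, and multiplication by $q_j$ is isometric on
that algebra. Thus \eqref{eq:z} gives
\[
q_jP(z)=P(z)q_j=q_jP(u_j)\in D_j,\qquad \|q_jP(z)\|=\|P(u_j)\|.
\]
It also shows that $(z_1,\ldots,z_j)$ is $j$-admissible. Hence, by
\eqref{eq:max},
\begin{equation}\label{eq:norm}
\|P(z)\|-1/j\le\|P(u_j)\|=\|q_jP(z)\|\le\|P(z)\|.
\end{equation}
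Both hypotheses of Lemma \ref{lem:popa} hold, so $A_M$ is a Popa algebra.

\smallskip
\emph{It does not depend on $M$.} By \eqref{eq:norm},
$\|P(z)\|=\lim_j\|P(u_j)\|$, and the $u_j$ were chosen before $M$. If
$z'$ is constructed in the same way in another factor $M'$, then
$P(z)\mapsto P(z')$ is a well defined isometric $*$-isomorphism between
dense $\mathbb K$-subalgebras. It extends to an isomorphism
$A_M\cong A_{M'}$. Call this algebra $A$. Restricting the trace of $M$ to
$A_M$ gives $\gamma\in\T(A)$ with $\pi_\gamma(A)''\cong M$.
\end{proof}

\section{Questions}

We close with two points that the arguments above do not address.

\begin{enumerate}
\item The Popa algebras of \cite{BD} are finitely generated. Can the
algebra in Theorem \ref{thm:all} be chosen finitely generated?

\item Which II$_1$-factors contain a weakly dense Popa algebra with a
unique trace? Such a trace is quasidiagonal, so the factor must embed in
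$R^\omega$. Is that the only restriction?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{brown}
N.~P. Brown, \emph{Invariant means and finite representation theory of
C$^*$-algebras}, Mem. Amer. Math. Soc. \textbf{184} (2006), no.~865;
arXiv:math/0304009.

\bibitem{brown2}
N.~P. Brown, \emph{Inductive limits, unique traces and tracial rank
zero}, arXiv:math/0604512.

\bibitem{BD}
N.~P. Brown and K.~J. Dykema, \emph{Popa algebras in free group factors},
J. Reine Angew. Math. \textbf{573} (2004), 157--180; arXiv:math/0207005.

\bibitem{choi}
M.-D. Choi, \emph{The full C$^*$-algebra of the free group on two
generators}, Pacific J. Math. \textbf{87} (1980), 41--48.

\bibitem{dadarlat}
M. Dadarlat, \emph{Nonnuclear subalgebras of AF algebras}, Amer. J. Math.
\textbf{122} (2000), 581--597.

\bibitem{goodearl}
K.~R. Goodearl, \emph{Notes on a class of simple C$^*$-algebras with real
rank zero}, Publ. Mat. \textbf{36} (1992), 637--654.

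\bibitem{GM}
K.~R. Goodearl and P. Menal, \emph{Free and residually finite-dimensional
C$^*$-algebras}, J. Funct. Anal. \textbf{90} (1990), 391--410.

\bibitem{openai}
OpenAI, \emph{An isomorphism of the free group factors}, preprint,
September 2026, \texttt{github.com/openai/math}.

\bibitem{popa}
S. Popa, \emph{On local finite-dimensional approximation of
C$^*$-algebras}, Pacific J. Math. \textbf{181} (1997), 141--158.

\end{thebibliography}

\end{document}
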